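\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Linear quotients and $\rho$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the correspondence between projective structures and $\rho$-connections to the geometries modelled on free GIT quotients of representations of reductive groups. We prove that there are no other rationally connected models: a rationally connected projective manifold is such a quotient if and only if it carries a principal bundle, with reductive structure group, whose Atiyah bundle admits a $\rho$-connection. Nothing is assumed about the torsion or the curvature. It follows that, among the parabolic geometries of a simple group, T.~Y.~Thomas's construction exists exactly for those of type $A$ and for the contact projective ones.
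\end{abstract}

\maketitle

\section*{Introduction}

T.~Y.~Thomas \cite{Tho} described a projective structure on $M$ by an invariant connection on the total space of the principal bundle $\det(TM)$. In the complex analytic category this is the main theorem of Pantilie \cite[Theorem 2.1]{Pan}: projective structures correspond to torsion free $\rho$-connections on the Atiyah bundle of $\det(TM)$, subject to three normalising conditions. It is deduced there that a projective structure on a Fano manifold, or on a twistor space, is flat.

Some relatives of the construction are known. Fox treated contact projective structures \cite{Fox-contact} and general principal bundles with one-dimensional group \cite{Fox-cone}. Quaternionic manifolds have the hypercomplex cones of \cite{PPS}. Armstrong \cite{Arm} constructed cones over parabolic geometries which satisfy an Einstein condition. This raises the question of how far the method goes if $\det(TM)$ is replaced by an arbitrary principal bundle with reductive structure group.

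We answer this question for rationally connected models. Firstly, the correspondence extends from the projective space to any free GIT quotient of a representation (Theorem \ref{thm:corr}). Such a model need not be homogeneous. Secondly, and this is the harder part, we determine all the principal bundles with reductive group, over rationally connected projective manifolds, whose Atiyah bundle admits a $\rho$-connection of any kind: they all come from such quotients (Theorem \ref{thm:class}). The group is arbitrary, torsion is allowed, and no normalising condition is imposed.

As applications, we list the parabolic geometries which admit a Thomas construction (Corollary \ref{cor:parab}) and we describe the rationally connected fibres of an arbitrary projective manifold carrying such a bundle (Corollary \ref{cor:mrc}). We also extend the twistorial application of \cite{Pan} to all torus bundles (Proposition \ref{prop:torus}).

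The results closest to Theorem \ref{thm:class} are of two kinds. Biswas and McKay \cite{BisMcK} proved that a rationally connected projective manifold with a Cartan geometry is the homogeneous model. Jaczewski \cite{Jac}, and K\c{e}dzierski and Wi\'sniewski \cite{KedWis}, characterised the toric manifolds by generalised Euler sequences, which are Atiyah sequences of torus bundles. Here no model is given in advance and the group need not be abelian. Our proof uses minimal reductive reductions, for which see O'Sullivan \cite{OSu}, and the triviality criterion of Biswas and dos Santos \cite{BisSan}.

\section{Thomas bundles and linear quotients}

Manifolds are complex and connected, and maps, bundles and connections are holomorphic. A reductive group is a complex reductive linear algebraic group, possibly disconnected, and its representations are algebraic. Over a projective manifold, the principal bundles with such a group, and their reductions, equivariant tensors and invariant connections, are algebraic by GAGA.

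Let $P\to M$ be a principal $G$-bundle. We write $\hat a$ for the fundamental vector field of $a\in\g$. A representation $V$ of $G$ is regarded as a right $G$-space by $v\cdot g=g^{-1}v$. The \emph{Atiyah bundle} of $P$ is $E=TP/G$, with the projection $\rho:E\to TM$; its sections are the invariant vector fields on $P$. As in \cite{Pan}, a \emph{$\rho$-connection} on a vector bundle $F$ is a $\C$-linear sheaf morphism $\nabla:F\to\Hom(E,F)$ with $\nabla_s(ft)=\rho(s)(f)\,t+f\nabla_st$. Any vector bundle associated to $P$ has a canonical one, given by differentiating equivariant functions. A $\rho$-connection on $E$ is the same as a $G$-invariant connection on the manifold $P$; we denote its torsion by $T$ and its curvature by $R$.

\begin{defn}
Let $P$ be a principal bundle with reductive group $G$. We call $P$ a \emph{Thomas bundle} if its Atiyah bundle admits a $\rho$-connection. We call $P$ \emph{minimal} if it has no reduction to a proper reductive subgroup of $G$.
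\end{defn}

Minimal reductions exist, by the descending chain condition for algebraic subgroups. A minimal bundle is connected, and so is its group if $M$ is simply-connected.

\begin{prop}\label{prop:red}
Let $P_H\subseteq P$ be a reduction to a reductive subgroup $H\subseteq G$, with Atiyah bundle $E_H$. There is a projection $E\to E_H$ commuting with $\rho$, and $P$ is a Thomas bundle if and only if $P_H$ is.
\end{prop}

\begin{proof}
An $H$-invariant decomposition $\g=\mathfrak h\oplus\mathfrak m$ gives $E=E_H\oplus F$, where $F=P_H\times_H\mathfrak m\subseteq\ker\rho$. A $\rho$-connection on $E$ gives one on $E_H$ by restriction and projection. Conversely, add the canonical $\rho$-connection of $F$ to one on $E_H$, and precompose with $E\to E_H$.
\end{proof}

\begin{defn}
A \emph{linear model} $(G,V,U)$ consists of a connected reductive group $G$, a representation $V$, and an invariant Zariski open set $U\subseteq V$, with complement of codimension at least two, which is a principal $G$-bundle over a projective manifold $S=U/G$. We call $S$ a \emph{linear quotient}.
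\end{defn}

The standard connection of $V$ makes $U\to S$ a Thomas bundle. The manifold $S$ is unirational. As it is compact, $\C[V]^G=\C$ and, in particular, $V^G=0$. The next statement is standard.

\begin{prop}\label{prop:git}
For any linear model, $U$ is the semistable locus of a character $\chi$ of $G$, so that $S=V/\!/_{\!\chi}G$. In particular, $U$ is preserved by the centraliser $Z$ of $G$ in $\GL(V)$.
\end{prop}

\begin{proof}
Let $L$ be ample on $S$. Its pull-back to $U$ is trivial and the invertible regular functions on $U$ are constant, so $L$ is associated to a character. Thus, for a suitable $\chi$, the sections of $L^k$ are the polynomials $p$ on $V$ of weight $\chi^k$. If $k\geq1$ then $U\cap\{p\neq0\}$ is affine, being a principal $G$-bundle over an affine variety. Its complement in the affine variety $\{p\neq0\}$ has codimension at least two, and is therefore empty. Hence $U$ is the union of the sets $\{p\neq0\}$, which is the semistable locus.
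\end{proof}

\begin{exm}\label{exm:flag}
Let $0<d_1<\dots<d_k<d_{k+1}=N$, and put
$$G=\prod_{i=1}^k\GL(d_i)\,,\qquad V=\bigoplus_{i=1}^k\Hom\bigl(\C^{d_i},\C^{d_{i+1}}\bigr)\,.$$
Let $U$ consist of the sequences of injective maps. This is a linear model, $S$ is the manifold of flags of type $(d_1,\dots,d_k)$ in $\C^N$, and $\SL(N)\subseteq Z$. The projective toric manifolds are linear quotients, too, by Cox's construction \cite{Cox}.
\end{exm}

We shall use the following facts, in which $G$ is reductive and $W$ is a representation of it.

\begin{itemize}
\item[(F1)] Each fibre of $W\to W/\!/G$ contains a unique closed orbit. This orbit has reductive isotropy groups, and the fibre retracts equivariantly onto it \cite{Lun-slice}.
\item[(F2)] Let $w\in W$ be fixed by a subtorus of $G$ with centraliser $L$. If $Lw$ is closed then $Gw$ is closed \cite{Lun-adh}.
\item[(F3)] Given a principal $G$-bundle $P\to M$ and a map $f:\C P^1\to M$, there are a homomorphism $\lambda:\C^*\to G$ and a map $\tilde f:\C^2\setminus\{0\}\to P$, covering $f$, with $\tilde f(tz)=\tilde f(z)\lambda(t)$ \cite{Gro}.
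\item[(F4)] A rationally connected projective manifold (for example, a Fano manifold) is simply-connected and has $\chi(\ol)=1$; see \cite{Deb}. Hence, by \cite{Bott}, each vector field on it has a zero. A vector bundle on it is trivial if its pull-back by every map from $\C P^1$ is trivial \cite{BisSan}.
\end{itemize}

If $M$ is projective, the ring $\C[P]$ of regular functions on $P$ is a union of finite dimensional representations, and $\C[P]^G=\C$. Let $\ep:\C[P]\to\C$ be the invariant projection (the Reynolds operator). We apply it componentwise to vector valued functions. The next proposition is, in essence, known; compare \cite{OSu}.

\begin{prop}\label{prop:vertex}
Let $P$ be a minimal $G$-bundle over a projective manifold. Then $\ep$ is a ring homomorphism. Any equivariant map $s:P\to W$ takes values in one fibre of $W\to W/\!/G$, and the closed orbit of this fibre is the point $\ep(s)$.
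\end{prop}

\begin{proof}
The invariant polynomials are constant on $s(P)$, which therefore lies in one fibre. By (F1), we get an equivariant map from $P$ to the closed orbit of that fibre, that is, a reduction of $P$ to a reductive isotropy group. By minimality, the closed orbit is a fixed point $w$. If $p\in\C[W]$ has invariant part $p^\natural$ then
$$\ep(p\circ s)=p^\natural\circ s=p^\natural(w)=p(w)\,.$$
Thus $w=\ep(s)$, and $\ep$ is multiplicative on $s^*\C[W]$. Any two elements of $\C[P]$ belong to such a subring.
\end{proof}

One may think of $\ep$ as the evaluation at a vertex which is missing from $P$.

\section{The main results on Thomas bundles}

Fix a linear model $(G,V,U)$, with $S$ and $Z$ as above. An \emph{$S$-geometry} on a manifold $M$ consists of a principal $Z$-bundle $\mathcal K\to M$, a principal connection $\gamma$ on it, and an equivariant map $\sigma:\mathcal K\to S$ whose differential is an isomorphism on each horizontal space. This is Ehresmann's form \cite{Ehr} of the definition of a Cartan connection, without the transitivity of the action on $S$.

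\begin{thm}\label{thm:corr}
For any manifold $M$, the following objects are in natural one-to-one correspondence, up to isomorphism:

{\rm (i)} $S$-geometries on $M$.

{\rm (ii)} Principal $G$-bundles $P\to M$ with a $\rho$-connection $\nabla$ on $TP/G$ such that:

\quad{\rm (ii1)} $T(\hat a,\cdot)=0$ and $R(\hat a,\cdot)=0$, for all $a\in\g$;

\quad{\rm (ii2)} for each $u\in P$ there are a linear isomorphism $z:V\to T_uP$ and a point $x\in U$ with $\hat a_u=-z(ax)$ and $\nabla_{z(v)}\hat a=-z(av)$, for all $a\in\g$ and $v\in V$.

Moreover, $\nabla$ is flat if and only if $\gamma$ is flat.
\end{thm}

\begin{proof}
Given $(\mathcal K,\gamma,\sigma)$, let $\mathcal Z=\mathcal K\times_SU$, which is a principal $(Z\times G)$-bundle over $M$, and let $P=\mathcal Z/Z$. Then $\mathcal Z\to P$ is the pull-back of $\mathcal K$. So $\gamma$ induces a connection $D$ on $\mathcal V=\mathcal Z\times_ZV$, whose curvature $\kappa$ is pulled back from $M$. Each $a\in\g$ acts on $\mathcal V$ as a parallel endomorphism.

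The projection $\mathcal Z\to U$ defines a section $X$ of $\mathcal V$, with $D_{\hat a}X=-aX$. The condition on $\sigma$ means that $DX:TP\to\mathcal V$ is an isomorphism. Use it to transfer $D$ to a connection $\nabla$ on $P$. This is invariant, because $D$ and $X$ are invariant under the action $[z,v]\cdot g=[zg,g^{-1}v]$. Its curvature corresponds to $\kappa$ and its torsion to $\dif^D(DX)=\kappa X$. This gives (ii1) and the last assertion. As $\hat a$ corresponds to $-aX$, we also have (ii2).

Conversely, let $(P,\nabla)$ be as in (ii), and put $A_a=\nabla_{\hat a}-\mathcal L_{\hat a}$. Since $\hat a$ preserves $\nabla$, we have $\nabla_YA_a=R(Y,\hat a)$. Thus (ii1) shows that $A_a$ is parallel and equal to $\nabla\hat a$. By (ii2), the frames $z:V\to T_uP$ satisfying $A_a\circ z=-z\circ a$, for all $a$, form a principal $Z$-bundle $\mathcal Z\to P$, to which $\nabla$ reduces.

As $V^G=0$, the common kernel of the $A_a$ is zero. So, by (ii2), there is a unique vector field $X$ with $A_aX=\hat a$ for all $a$. It is invariant, and $x(z)=z^{-1}(X)$ defines a map $x:\mathcal Z\to U$. Differentiating $A_aX=\hat a$ gives $A_a\circ(\nabla X-\Id)=0$, whence $\nabla X=\Id$.

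Let $r_g$ be the right translation of $P$ by $g$, and let $G$ act on $\mathcal Z$ by $z\cdot g=\dif r_g\circ z\circ g$. This action commutes with $Z$, preserves the connection, and makes $x$ equivariant. Its orbits are horizontal: the covariant derivative of $(z\cdot\exp ta)(v)$ at $t=0$ is $A_az(v)+z(av)=0$. Hence the connection descends to $\mathcal K=\mathcal Z/G$, and $x$ descends to a map $\sigma:\mathcal K\to S$. Since $\nabla X=\Id$, the differential of $x$ is an isomorphism on the horizontal spaces, and then so is that of $\sigma$. Finally, $x$ identifies $\mathcal Z$ with $\mathcal K\times_SU$, and $\nabla X=\Id$ shows that the two constructions are mutually inverse.
\end{proof}

\begin{rem}\label{rem:cartan}
1) Let $K\subseteq Z$ be a closed subgroup which is transitive on $S$, with isotropy group $Q$ at $o\in S$. An $S$-geometry together with a reduction of $(\mathcal K,\gamma)$ to $K$ is a Cartan geometry of type $(K,Q)$: restrict the connection form to $\sigma^{-1}(o)$. So these Cartan geometries correspond to the pairs $(P,\nabla)$ of (ii), together with a parallel reduction of $\mathcal Z$ to $K$.

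2) Take $S=\C P^n$, with $n\geq2$ and $G=\C^*$. Then (ii1) and (ii2) amount to $\nabla_{\hat1}s=\nabla_s\hat1=s$, for all local sections $s$ of $E$. A reduction to $\SL(n+1)$ is a parallel volume form on $P$. It exhibits $P$ as an $(n+1)$-fold covering of $\det(TM)$, and such coverings exist locally. The Cartan connection is normal precisely when $\nabla$ is torsion free and Ricci flat. As the normal Cartan connections encode the projective structures, this case is the correspondence of \cite[Theorem 2.1 and Remark 2.2]{Pan}.
\end{rem}

The next theorem shows that no other rationally connected model is possible, even if all the conditions on $\nabla$ are dropped.

\begin{thm}\label{thm:class}
Let $M$ be a rationally connected projective manifold and let $P\to M$ be a principal bundle with reductive group $G$. The following assertions are equivalent:

{\rm (i)} $TP/G$ admits a $\rho$-connection.

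{\rm (ii)} There are a linear model $(G',V,U)$ and a homomorphism $G'\to G$ with finite kernel such that $M\cong U/G'$ and, over this isomorphism, $P\cong U\times_{G'}G$.

In particular, $M$ carries a Thomas bundle if and only if it is a linear quotient.
\end{thm}

We need three lemmas. If $\theta$ is an equivariant one-form on $P$ with values in a representation $V$, its \emph{vertical part} is the equivariant map $\iota:P\to\Hom(\g,V)$ given by $\iota(a)=\theta(\hat a)$.

\begin{lem}\label{lem:vertical}
Let $P$ be a minimal $G$-bundle over a rationally connected projective manifold $M$. Then the vertical part $\iota$ of any equivariant one-form $\theta$ satisfies $\ep(\iota)=0$.
\end{lem}

\begin{proof}
Let $f:\C P^1\to M$ be any map, let $\lambda$ and $\tilde f$ be as in (F3), and let $\ell\in\g$ be the generator of $\lambda$. By Hartogs' theorem, $\iota\circ\tilde f$ and $\tilde f^*\theta$ extend to $\C^2$. Let $w\in\Hom(\g,V)$ be the value of $\iota\circ\tilde f$ at the origin. By equivariance, $w$ is fixed by $\lambda$. The function $\iota(\ell)\circ\tilde f$ is the contraction of $\tilde f^*\theta$ with the Euler vector field of $\C^2$, so $w(\ell)=0$.

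As $w\in\overline{\iota(P)}$, Proposition \ref{prop:vertex} shows that the only closed orbit in $\overline{Gw}$ is the point $\ep(\iota)$. Let $L$ be the centraliser of $\lambda$. Applying (F2) to a closed $L$-orbit in $\overline{Lw}$, we obtain $\ep(\iota)\in\overline{Lw}$. Every element of $\overline{Lw}$ vanishes on $\ell$. Hence $\ep(\iota)(\ell)=0$.

Let $G_1$ be the subgroup generated by the conjugates of all the groups $\lambda(\C^*)$ obtained in this way. It is algebraic, connected and normal. Its Lie algebra is contained in $\ker\ep(\iota)$, since this kernel is $G$-invariant. The $G/G_1$-bundle $P/G_1$ has trivial pull-back by every $f$. By (F4), the vector bundle associated to it by a faithful representation $W$ of $G/G_1$ is trivial. Thus $P/G_1$ is given by a map from $M$ to the affine variety $\GL(W)/(G/G_1)$. This map is constant, so $P/G_1$ is trivial and $P$ reduces to the reductive group $G_1$. By minimality $G_1=G$, and so $\ep(\iota)=0$.
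\end{proof}

\begin{lem}\label{lem:pairing}
With $P$ as in Lemma \ref{lem:vertical}, let $\beta$ be an invariant one-form and $\xi$ an invariant vector field on $P$. Then $\beta(\xi)=0$.
\end{lem}

\begin{proof}
Let $W$ be a faithful representation of $G$, and let $\mathfrak r$ be the space of equivariant maps $r:P\to\End W$ with $\ep(r)=0$. By Proposition \ref{prop:vertex}, $\mathfrak r$ is closed under products and its elements have nilpotent values. It is also closed under differentiation along $\xi$, because this operator commutes with $G$, hence with $\ep$.

The trace pairing gives a surjection $\End W\to\g^*$. Using an equivariant right inverse of it, and Lemma \ref{lem:vertical}, we find $b\in\mathfrak r$ with $\beta(\hat a)=\trace(ba)$ for all $a\in\g$.

By (F4), $\rho(\xi)$ has a zero. So $\xi_u=\hat a_u$ for some $u\in P$ and $a\in\g$. The values at $u$ of the elements of $\mathfrak r$ form an associative algebra $\mathfrak r_u$ of nilpotent endomorphisms, which is therefore nilpotent. From $(\xi r)(u)=-[a,r(u)]$ we get $[a,\mathfrak r_u]\subseteq\mathfrak r_u$. Thus $a$ preserves the filtration $W\supseteq\mathfrak r_uW\supseteq\mathfrak r_u^2W\supseteq\dots\supseteq0$, whilst $b(u)$ maps each term into the next. So the constant $\beta(\xi)$ is equal to $\trace\bigl(b(u)a\bigr)=0$.
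\end{proof}

\begin{lem}\label{lem:taylor}
Let $P$ be a minimal bundle, with connected group $G$, over a projective manifold. Let $V$ be a representation with $V^G=0$, and let $\varphi:P\to V$ be equivariant and \'etale. Then $\varphi$ is an open embedding and $\bigl(G,V,\varphi(P)\bigr)$ is a linear model.
\end{lem}

\begin{proof}
We have $\ep(\varphi)\in V^G=0$. For $v\in V$, let $D_v$ be the lift to $P$ of the constant vector field $v$. Define the Taylor expansion $\Theta:\C[P]\to\C[[V]]$ by
\begin{equation}\label{e:taylor}
\Theta(h)(v)=\sum_{k\geq0}\frac1{k!}\,\ep\bigl(D_v^kh\bigr)\,.
\end{equation}
This is an equivariant ring homomorphism, by Proposition \ref{prop:vertex} and the Leibniz rule, and $\Theta(p\circ\varphi)=p$ for any $p\in\C[V]$.

The map $\Theta$ is injective. Indeed, $\C[P]$ is a domain which is algebraic over $\varphi^*\C[V]$. So any $h\neq0$ satisfies a relation $\sum_j(p_j\circ\varphi)h^j=0$ with $p_0\neq0$, and $\Theta(h)=0$ would give $p_0=0$.

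As $\varphi$ is dominant, $\C[V]^G=\C$. Each isotypic component of $\C[V]$ is a finite module over $\C[V]^G$, so it is finite dimensional. Hence a formal series which lies in a finite dimensional representation is a polynomial. It follows that $\Theta$ takes values in $\C[V]$, and therefore $\varphi^*:\C[V]\to\C[P]$ is an isomorphism.

Any rational function on $P$ becomes integral over $\C[V]$ after multiplication by a suitable nonzero polynomial. It is then regular, since $P$ is smooth. So $\varphi$ is birational and, by Zariski's main theorem, it is an open embedding. The complement of its image contains no hypersurface, as $\C[P]=\C[V]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume (ii), and let $\Gamma$ be the kernel of $G'\to G$. The standard connection of $V$ descends to $U/\Gamma$, which is a reduction of $P$. So (i) holds, by Proposition \ref{prop:red}.

Now assume (i). By the same proposition, we may suppose that $P$ is minimal.

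\emph{Step 1: an equivariant parallelism.} Let $m=\dim P$. The bundle of linear frames of the manifold $P$ is a principal $\bigl(G\times\GL(m)\bigr)$-bundle over $M$. Its solder form $\vartheta$ and the connection form $\omega$ of the given connection are equivariant. Let $P'$ be a minimal reduction of this bundle, with group $G'$, which is connected by (F4). The projection $G'\to G$ is onto, because $P$ is minimal.

Let $\mathfrak n\subseteq\mathfrak{gl}(m)$ be the Lie algebra of its kernel, and choose a $G'$-equivariant projection $\mathrm{pr}:\mathfrak{gl}(m)\to\mathfrak n$. Put
$$V=\C^m\oplus\mathfrak n\,,\qquad\theta=(\vartheta,\mathrm{pr}\circ\omega)|_{P'}\,.$$
The kernel of $\vartheta|_{P'}$ consists of the vectors $\hat a$ with $a\in\mathfrak n$, and for these $\theta(\hat a)=(0,a)$. So the equivariant form $\theta$ is an isomorphism from each tangent space of $P'$ onto $V$. Write $\partial_v=\theta^{-1}(v)$, and let $\iota$ be the vertical part of $\theta$.

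\emph{Step 2: $\mathfrak n=0$ and $V^{G'}=0$.} By Lemma \ref{lem:vertical}, $\ep(\iota)=0$. For $a\in\mathfrak n$ the function $\iota(a)$ is the constant $(0,a)$, so $\mathfrak n=0$. If $0\neq v\in V^{G'}$, choose an invariant linear form $\alpha$ with $\alpha(v)=1$. Then $\alpha\circ\theta$ and $\partial_v$ contradict Lemma \ref{lem:pairing}.

\emph{Step 3: linear coordinates.} Define $\tau:P'\to\Hom(\Lambda^2V,V)$ by $\tau(v,w)=\dif\theta(\partial_v,\partial_w)$. For $a\in\g'$ we have $\mathcal L_{\hat a}\theta=-a\theta$, so Cartan's formula gives
$$\partial_v\bigl(\iota(a)\bigr)=-av-\tau\bigl(\iota(a),v\bigr)\,.$$
Since $\ep$ is multiplicative and $\ep(\iota)=0$, we obtain
\begin{equation}\label{e:linear}
\ep\bigl(\partial_v(\iota(a))\bigr)=-av\,.
\end{equation}
The equivariant map $j:V\to\Hom(\g',V)$, $j(v)(a)=-av$, has kernel $V^{G'}=0$. Let $k$ be an equivariant left inverse of $j$, and put $\varphi=k\circ\iota:P'\to V$. By \eqref{e:linear}, the equivariant map $J=\dif\varphi\circ\theta^{-1}:P'\to\End V$ satisfies $\ep(J)=\Id$. The function $\det J$ is invariant, and therefore
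$$\det J=\ep(\det J)=\det\ep(J)=1\,.$$
Thus $\varphi$ is \'etale, and Lemma \ref{lem:taylor} identifies $P'$ with the open set $U$ of a linear model. As $P=P'\times_{G'}G$ and $\mathfrak n=0$, this proves (ii).
\end{proof}

\begin{rem}
1) The proof shows that a minimal Thomas bundle over $M$ is of the form $U/\Gamma$, with $\Gamma$ finite and central in $G'$. So it admits a flat torsion free $\rho$-connection.

2) If $G=\C^*$ and $\dim M>0$ then $G'=\C^*$. Its weights on $V$ are nonzero and of one sign, so $U=V\setminus\{0\}$ by Proposition \ref{prop:git}. As the action is free, $M$ is a projective space. Thus the application to Fano manifolds in \cite{Pan} holds for any line bundle and any $\rho$-connection. If $G$ is a torus then $Z$ contains a maximal torus of $\GL(V)$, so $M$ is toric (compare \cite{Jac}, \cite{KedWis}).

3) Neither rational connectedness nor reductivity can be omitted. The first is shown by the abelian varieties, with $G$ trivial. For the second, let $Q$ be a proper parabolic subgroup of a semisimple group $K$. The $Q$-bundle $K\to K/Q$ has an invariant connection on its total space. It has no reduction to a reductive subgroup $H$, because $K/H$ is affine.
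\end{rem}

\section{Applications}

We begin by determining the parabolic geometries to which Thomas's method applies.

\begin{cor}\label{cor:parab}
Let $K$ be a simply-connected simple group and let $Q\neq K$ be a parabolic subgroup. The following assertions are equivalent:

{\rm (i)} There is a homomorphism from $Q$ to a reductive group $G$ such that $\mathcal G\times_QG$ is a Thomas bundle, for every Cartan geometry $\mathcal G\to M$ of type $(K,Q)$.

{\rm (ii)} $K/Q$ carries a $K$-homogeneous Thomas bundle.

{\rm (iii)} Either $K\cong\SL(N)$, or $K\cong\Sp(2m)$ and $Q$ is the stabiliser of a line in $\C^{2m}$.

When they hold, the Cartan geometries of type $(K,Q)$ correspond to $\rho$-connections as in Theorem \ref{thm:corr} and Remark \ref{rem:cartan}(1).
\end{cor}

\begin{proof}
If (iii) holds then $K/Q$ is one of the flag manifolds of Example \ref{exm:flag}, and $K\subseteq\SL(N)\subseteq Z$, with $N=2m$ in the symplectic case. The action of $Q$ on a fibre of $U$ gives a homomorphism $Q\to G$, and the bundle $P$ of Theorem \ref{thm:corr} is $\mathcal G\times_QG$. This proves (i) and the last assertion. Taking $\mathcal G=K$ shows that (i) implies (ii).

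Assume (ii), and let $S=K/Q$. The vector fields given by the Lie algebra $\mathfrak k$ lift to sections of the Atiyah bundle. By Theorem \ref{thm:class} and Proposition \ref{prop:red}, we have $S=U/G'$ for a linear model $(G',V,U)$, and these vector fields lift to invariant vector fields on $U$.

Let $\mathfrak b$ be the Lie algebra of all the invariant vector fields on $U$. It is finite dimensional and consists of polynomial vector fields on $V$. These have no constant term, as $V^{G'}=0$. Those with no linear term form a nilpotent ideal, and the quotient $\End(V)^{G'}$ is a product of general linear Lie algebras. Hence every simple quotient of $\mathfrak b$ is of type $A$. The image $\mathfrak a=\rho(\mathfrak b)$ satisfies $\mathfrak k\subseteq\mathfrak a\subseteq H^0(S,TS)$.

By \cite{Dem}, $H^0(S,TS)=\mathfrak k$ with three exceptions. One is the symplectic case of (iii). In the other two, the inclusion $\mathfrak k\subset H^0(S,TS)$ is the standard inclusion $\g_2\subset\mathfrak{so}(7)$ or $\mathfrak{so}(2m+1)\subset\mathfrak{so}(2m+2)$, with $m\geq3$. In both, the quotient is an irreducible $\mathfrak k$-module, so $\mathfrak a$ would be one of the two algebras; but these are simple and not of type $A$. Outside the exceptions, $\mathfrak k=\mathfrak a$ is of type $A$.
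\end{proof}

For example, conformal geometry in dimension $n\geq3$ admits a construction as in (i) only for $n=4$.

Next, we drop the assumption that $M$ is rationally connected. The following result applies, in particular, to the maximal rationally connected fibration.

\begin{cor}\label{cor:mrc}
Let $M$ be a projective manifold which carries a Thomas bundle. Let $M^\circ\subseteq M$ be Zariski open, and let $M^\circ\to B$ be a smooth projective morphism with rationally connected fibres. Then the general fibres are all isomorphic to the same linear quotient.
\end{cor}

\begin{proof}
By Proposition \ref{prop:git}, there are countably many linear quotients. The locus where the fibre $M_b$ is isomorphic to a given one is a countable union of constructible sets. So it is enough to prove that the very general fibre is a linear quotient, and we may replace $B$ by any smooth affine variety which is \'etale over it.

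A reductive group has countably many conjugacy classes of reductive subgroups. The fibrewise reductions to one of them are parametrised by countably many varieties over $B$, and a dominant family gives a reduction after an \'etale base change. So, after such base changes and reductions, any principal bundle with reductive group becomes minimal on the very general fibre. Apply this to the Thomas bundle and then to its frame bundle. Step 1 of the proof of Theorem \ref{thm:class} gives a $G'$-bundle $P'\to M^\circ$, with an algebraic equivariant parallelism $\theta:TP'\to V$, such that $P'_b$ is minimal for very general $b$.

The Reynolds operator is now a map $\ep:\C[P']\to\C[B]$, compatible with restriction to the fibres. Proposition \ref{prop:vertex} and Lemma \ref{lem:vertical}, applied to the very general fibres, show that $\ep$ is multiplicative and $\ep(\iota)=0$. Hence \eqref{e:linear} holds.

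Write $V=V_0\oplus V_1$, with $V_0=V^{G'}$ and $V_1$ invariant. Choose an equivariant $k:\Hom(\g',V)\to V_1$ such that $k\circ j$ is the projection onto $V_1$, and let $\varphi=k\circ\iota$. Fix a very general $b_0$. For $v\in V_0$, the invariant vector field $\partial_v$ projects to $B$, because the fibres $M_b$ are compact and connected. The resulting map $V_0\to T_{b_0}B$ is injective, by Lemma \ref{lem:pairing} applied to $P'_{b_0}$. Choose a regular map $t:B\to V_0$, with $t(b_0)=0$, whose differential at $b_0$ is a left inverse of it.

Put $\psi=t+\varphi:P'\to V$. For $v\in V_1$ we have $\ep(\partial_vt)=0$, by equivariance. Together with \eqref{e:linear}, this shows that $\ep(\dif\psi\circ\theta^{-1})=\Id$ at $b_0$. As in Step 3, $\det(\dif\psi\circ\theta^{-1})$ is then a function on $B$ equal to $1$ at $b_0$. After shrinking $B$, the map $\psi$ is \'etale.

Define $D_v$ and $\Theta$ as in \eqref{e:taylor}, using $\psi$ and the value of $\ep$ at $b_0$. As before, $\Theta$ is equivariant and injective, and it turns $D_v$ into the derivative along $v$. If $p\in\C[V_1]^{G'}$ then $p\circ\varphi=\ep(p\circ\varphi)=p(0)$, so $p$ is constant. Hence the invariant formal series on $V$ depend only on the variables of $V_0$, and therefore $D_v$ annihilates $\C[B]$ for all $v\in V_1$.

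Thus these vector fields are tangent to each $P'_b$. They span its tangent bundle, since $t$ is constant on it. So $\varphi:P'_b\to V_1$ is \'etale, and Lemma \ref{lem:taylor} applies for very general $b$.
\end{proof}

We do not obtain a description of the base of the fibration.

For torus bundles, the flatness part of Theorem \ref{thm:class} does not need compactness. We do not know whether the same is true for minimal Thomas bundles with nonabelian group.

\begin{prop}\label{prop:torus}
Let $M$ be a manifold of dimension $n\geq1$, covered by a connected family of maps $f:\C P^1\to M$ with $f^*TM$ ample. Let $P\to M$ be a Thomas bundle with group $(\C^*)^r$. Then $E$ admits a flat torsion free $\rho$-connection. If $\deg f^*TM=n+1$ then $M$ admits a flat projective structure.
\end{prop}

\begin{proof}
Enlarge the family so that it contains the small deformations of its members. The members through a point then cover a nonempty open set. So a holomorphic map on $M$ which is constant along the members is constant. Take $\tilde f$, $\lambda$ as in (F3), and let $\ell$ be the generator of $\lambda$. It is given by Chern numbers, so it does not depend on $f$. As $G$ is abelian, the $\hat a$ are sections of $E$ which commute with all the other sections. In particular, $A=\nabla_{\hat\ell}$ is an endomorphism of $E$, and its eigenvalues are constant.

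We have $f^*E=\bigoplus\ol(d_i)$ with $d_i\geq0$, since $f^*E$ is an extension of an ample bundle by a trivial one. This splitting gives a frame of $\tilde f^*TP$, in which the invariant sections have homogeneous components of degrees $d_i$. The connection matrix in this frame extends to $\C^2$. Contracting it with the Euler vector field, we get $f^*A=\mathrm{diag}(d_i)+N$, where $N$ vanishes at the origin. As $N_{ij}$ is homogeneous of degree $d_i-d_j$, it is zero unless $d_i>d_j$. So the generalised eigenbundles of $A$ give $E=\bigoplus_{d\geq0}E_d$, where $f^*E_d$ is a sum of copies of $\ol(d)$.

Replace $\nabla$ by the sum of its projections to the $E_d$, which does not change $A$, and put $E_+=\bigoplus_{d>0}E_d$. Comparing degrees along the curves, we obtain
$$R(E_+,E)=0\,,\qquad T(E_c,E_d)\subseteq\bigoplus_{e\geq c+d}E_e\,.$$
Hence $E_+$ is closed under the bracket. It contains $\hat\ell$, which along each $f$ lies in the image of $\dif\tilde f:\ol(1)\oplus\ol(1)\to f^*E$.

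The projection $M\times\g\to E_0$ is constant along each $f$. It is onto, since $f^*TM$ has no nonzero trivial quotient. Its kernel is therefore a fixed subspace $\mathfrak h\subseteq\g$, which contains $\ell$. If $\mathfrak c$ is a complement of $\mathfrak h$ then $E=E_+\oplus(M\times\mathfrak c)$, and $E_+$ has rank $n+\dim\mathfrak h$.

The endomorphism $\Phi(s)=\nabla_s\hat\ell=As-T(\hat\ell,s)$ of $E_+$ is block triangular with nonzero eigenvalues. For sections $s,t$ of $E_+$, put $\nabla'_st=\Phi^{-1}\nabla_s(\Phi t)$. This is flat, and its torsion is $\Phi^{-1}R(s,t)\hat\ell=0$. Extend it to $E$ by $\nabla'_{\hat c}=0$ and $\nabla'\hat c=0$, for $c\in\mathfrak c$. The result is flat and torsion free.

Suppose that $\deg f^*TM=n+1$. Then $\deg f^*E_+=n+1$, and $\ell\neq0$ because $A\neq0$. So $E_+=E_1$, $\mathfrak h=\C\ell$ and $\Phi=\Id$. The leaves of $E_+$ in $P$ are thus flat affine manifolds, with local linear coordinates in which $\hat\ell$ is the Euler vector field. Locally, $M$ is the space of trajectories of $\hat\ell$ on a leaf, and $G$ permutes the leaves by affine maps preserving $\hat\ell$. So these coordinates give charts from $M$ to $\C P^n$ with projective transition maps.
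\end{proof}

The twistor space of a quaternionic manifold satisfies all the assumptions made on $M$ in Proposition \ref{prop:torus}. Hence, if it carries a Thomas bundle whose group is a torus, it has a flat projective structure. By \cite[Section 3]{Pan}, the quaternionic manifold is then locally isomorphic to the quaternionic projective space. This fails for nonabelian groups: the twistor space of the Grassmannian of planes in $\C^N$ is one of the flag manifolds of Example \ref{exm:flag}.

\end{document}
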